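\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{desiderata}[theorem]{Desiderata}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}[1]{{}^{L}{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mf}{\mathfrak}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
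\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{Whittaker models of ABV-packets for $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cunningham, Dijols, Fiori and Zhang conjectured that the ABV-packet of a Langlands
parameter $\phi$ of a quasi-split $p$-adic group has a generic member exactly when
$L(s,\phi,\Ad)$ is regular at $s=1$. They proved this assuming the local Langlands
correspondence, the conjecture of Gross--Prasad and Rallis, and the Kazhdan--Lusztig
hypothesis. We show that, for any correspondence compatible with parabolic induction,
both conjectures are equivalent to their special case for supercuspidal parameters, and
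that this case follows from the character identities of cyclic base change. Neither the
Kazhdan--Lusztig hypothesis nor any equality of local factors is needed. Under the
Kazhdan--Lusztig hypothesis we then determine, for an arbitrary character of the maximal
unipotent subgroup, which ABV-packets have a member with the corresponding Whittaker model.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group, quasi-split over a $p$-adic field $F$, with Borel
subgroup $B=TU$. Fix a Whittaker datum $\mf w$; \emph{generic} will mean $\mf w$-generic.
Shahidi conjectured that every tempered $L$-packet has a generic member
\cite[Conjecture 9.4]{Sh2}. Gross--Prasad and Rallis extended this to all parameters
\cite[Conjecture 2.6]{GP}:
\begin{quotation}
(GPR) \emph{The $L$-packet $\Pi_\phi(G)$ has a generic member if and only if
$L(s,\phi,\Ad)$ is regular at $s=1$.}
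\end{quotation}
The $L$-packet lies in the ABV-packet $\Pi^\ABV_\phi(G)$, which is defined microlocally
\cite{Vo,CFMMX}. Cunningham, Dijols, Fiori and Zhang proposed the following
\cite[Conjecture 1.1]{CDFZ}.

\begin{conjecture}\label{conj}
The packet $\Pi^\ABV_\phi(G)$ has a generic member if and only if $L(s,\phi,\Ad)$ is
regular at $s=1$.
\end{conjecture}

Their main theorem \cite[Theorem 1.4]{CDFZ} derives Conjecture~\ref{conj} from the local
Langlands correspondence, (GPR) and the Kazhdan--Lusztig hypothesis. We improve it in two
ways. We obtain (GPR) as a conclusion, and we treat all characters of $U(F)$, not only the
generic ones.

\subsection{Main results}

ABV-packets are defined in terms of a local Langlands correspondence, so we assume one.
Its properties are listed in Desiderata~\ref{des}. They concern parabolic induction and the
labelling of packets; they involve no local factors and do not assert that any packet has a
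generic member. Call a parameter \emph{supercuspidal} if it is discrete and trivial on
$\SL_2(\C)$, and consider the following special case of Shahidi's conjecture.
\begin{quotation}
(S) \emph{For every Levi subgroup $M$ of $G$, including $G$, and every supercuspidal
parameter $\phi$ of $M$, the packet $\Pi_\phi(M)$ has a generic member.}
\end{quotation}

\begin{theorem}\label{thm:A}
Assume Desiderata~\ref{des}. The following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj} holds for $G$ and all its Levi subgroups.
\item \textup{(GPR)} holds for $G$ and all its Levi subgroups.
\item \textup{(S)} holds.
\end{enumerate}
If the correspondence satisfies the character identities of cyclic base change
\textup{(}Desiderata~\ref{des:BC}\textup{)}, then all three hold, for every $\mf w$.
\end{theorem}

Of the Kazhdan--Lusztig hypothesis we retain only the statement that the constituents of a
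standard module have the same infinitesimal parameter. This much cannot be dropped
(Remark~\ref{rem:sharp}).

Now let $\theta$ be any smooth character of $U(F)$. Let $P_\theta=M_\theta N_\theta$ be the
standard parabolic subgroup such that the simple roots of $M_\theta$ are those on whose root
groups $\theta$ is non-trivial. Write $\phi$ as a Weil--Deligne pair $(\lambda,x)$ and put
\[
\cY_\phi=\{y\in\wh{\mf g} : [x,y]=0,\ \Ad(\lambda(w))y=|w|^{-1}y \text{ for all } w\in W_F\}.
\]
This is the eigenspace responsible for the pole of $L(s,\phi,\Ad)$ at $s=1$.

\begin{theorem}\label{thm:B}
Choose $\mf w$ so that it induces on $M_\theta$ the Whittaker datum given by $\theta$.
Assume Desiderata~\ref{des}, \textup{(S)} and the Kazhdan--Lusztig
Hypothesis~\ref{hyp}. For every Langlands parameter $\phi$ of $G$ the following are equivalent.
\begin{enumerate}
\item Some $\pi\in\Pi_\phi^\ABV(G)$ satisfies $\Hom_{U(F)}(\pi,\theta)\neq0$.
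\item Every $y\in\cY_\phi$ lies in the nilradical of the Lie algebra of a parabolic subgroup
of $\LL G$ which contains $\lambda(W_F)$ and is $\wh G$-conjugate to $\LL{P_\theta}$.
\end{enumerate}
\end{theorem}

For generic $\theta$ we have $P_\theta=G$ and (2) reads $\cY_\phi=0$, so we recover
Conjecture~\ref{conj}. Here is another special case.

\begin{corollary}\label{cor:split}
Keep the assumptions of Theorem~\ref{thm:B}. Let $G$ be split and let $\psi$ be an Arthur
parameter trivial on $W_F$. Then $\Pi^\ABV_{\phi_\psi}(G)$ has a member with
$\Hom_{U(F)}(\pi,\theta)\ne0$ if and only if the nilpotent orbit of the Arthur $\SL_2$ lies in
the closure of the Richardson orbit of $\wh P_\theta$.
\end{corollary}

These results are conditional in the way stated. In particular, we do not prove (S) from
Desiderata~\ref{des} alone, and Theorem~\ref{thm:B} does use the Kazhdan--Lusztig hypothesis.

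Section~\ref{sec:LLC} fixes the desiderata. Section~\ref{sec:ABV} recalls ABV-packets and
contains the geometry; its main result, Theorem~\ref{thm:SS}, is unconditional.
Section~\ref{sec:L} deduces (GPR) from (S), and Section~\ref{sec:gen} completes the proof of
Theorem~\ref{thm:A}. Section~\ref{sec:deg} proves Theorem~\ref{thm:B}.

\subsection{Related work}

Gan and Ichino \cite[Appendix B]{GI} proved (GPR) assuming Shahidi's conjecture for all
tempered parameters and the equality of Langlands--Shahidi and Galois $\gamma$-factors. We
follow them in detecting genericity with local coefficients. The new point is that the
divisor of the local coefficient is already forced by the desiderata. Balodis, Cunningham,
Fiori and Zhang \cite{BCFZ} deduce one direction of (GPR) from the Kazhdan--Lusztig
hypothesis, and the converse for unramified parameters. Solleveld \cite{So2} shows that generic
representations have open parameters when the correspondence is built from Hecke algebras,
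and that generic blocks lead to graded Hecke algebras with equal parameters. Lo \cite{Lo}
shows, assuming (GPR), that generic supercuspidal representations have supercuspidal
parameters; we adapt his argument in Theorem~\ref{thm:GPR}. Descending genericity along a
twisted character identity is an idea of Shahidi \cite{Sh2}, Konno \cite{Ko} and Varma
\cite{Va2}. We apply it along a solvable tower of fields.

Theorem~\ref{thm:B} is related to the conjectures of Jiang and of
Hazeltine--Liu--Lo--Shahidi on wavefront sets of packets; see \cite{HLLS}. Those concern
nilpotent orbits over $\overline F$, whereas we prescribe a character of $U(F)$. Lo and Ray
\cite{LR} compare parabolic induction with pullback of sheaves on Vogan varieties. We need
a comparison of Jacquet modules with induction of sheaves. For classical groups,
ABV-packets of Arthur type are identified with Arthur's packets in \cite{CHL}.

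\tableofcontents

\section{Local Langlands correspondence: desiderata}\label{sec:LLC}

Levi subgroups are taken to contain $T$. For a Levi subgroup $M$, let $\wh A_M$ be the
identity component of $Z(\wh M)^{W_F}$; its centralizer in $\LL G$ is $\LL M$. Put
$\mf a_M^*=X_*(\wh A_M)\otimes\R$. For $\nu\in\mf a_M^*\otimes\C$ we write $\pi_\nu$ and
$\phi_\nu=|\cdot|^\nu\phi$ for the unramified twists of a representation and of a parameter.
For $P=MN$, let $I_P^G$ and $r_P$ be the normalized induction and Jacquet functors, and let
$\wh{\mf n}$ be the nilradical of $\mathrm{Lie}\,\LL P$. On Grothendieck groups $I_P^G$
depends only on $M$ and is written $I_M^G$. Square brackets denote multiplicities.

By \cite{Ro,CS}, $\mf w$ induces a Whittaker datum on each $M$ such that the Whittaker
spaces of $\tau$ and $I_P^G(\tau)$ are functorially isomorphic. These data are compatible with
conjugation in $G(F)$. For irreducible $\tau$, the representation $I_P^G(\tau)$ has exactly one
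generic constituent if $\tau$ is generic, and none otherwise.

Put $A_\phi=\pi_0(Z_{\wh G}(\phi))$ and
$\lambda_\phi(w)=\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$.

\begin{desiderata}\label{des}
The following hold for $G$, and for each Levi subgroup in place of $G$.
\begin{enumerate}
\item[(D1)] The irreducible representations of $G(F)$ are partitioned into packets
$\Pi_\phi(G)=\{\pi(\phi,\rho)\}$, where $\rho$ runs over the irreducible representations of
$A_\phi$ trivial on $Z(\wh G)^{W_F}$. This is compatible with unramified twists and with
conjugation of Levi subgroups. If $\Pi_\phi(G)$ has a generic member, it is $\pi(\phi,1)$.
\item[(D2)] The representation $\pi(\phi,\rho)$ is tempered, respectively essentially
square-integrable, if and only if $\phi$ is bounded, respectively discrete. The labelling is
compatible with the Langlands classification; we write $\Delta(\phi,\rho)$ for the standard
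module of $\pi(\phi,\rho)$. For a bounded parameter $\phi$ of a Levi subgroup $M$,
\[
I_P^G\,\pi^M(\phi,\rho)=\bigoplus_{\rho'}\Hom_{A_\phi^M}(\rho,\rho')\otimes\pi(\phi,\rho').
\]
\item[(D3)] All constituents of $\Delta(\phi,\rho)$ have infinitesimal parameter $\lambda_\phi$.
\end{enumerate}
\end{desiderata}

The labelling in (D1) is that of \cite[\S2]{CDFZ}. Condition (D2) is the usual refinement of
Borel's desiderata \cite{Bo}; a version without multiplicities appears in \cite[\S6]{CDFZ}.
Condition (D3) is part of the formulation of the Kazhdan--Lusztig hypothesis in
\cite[\S3.3]{CDFZ}. \emph{We assume Desiderata~\ref{des} from now on.} Put
\[
S_\phi=\sum_\rho\dim\rho\cdot\Delta(\phi,\rho).
\]

\begin{lemma}\label{lem:Haines}
\begin{enumerate}
\item A representation with cuspidal support $(L,\sigma)$ has the same infinitesimal parameter
as $\sigma$. In particular, the packet of a supercuspidal parameter consists of supercuspidal
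representations.
\item If $\phi$ factors through $\LL M$, then $S_\phi=I_M^G(S^M_\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the support as $(L,\sigma_\nu)$ with $\sigma$ unitary and $\nu$ real. Let $M$ be
the largest Levi subgroup containing $L$ with $\nu\in\mf a_M^*$. By (D2), $I_L^M(\sigma)$ is a
sum of tempered representations with the parameter of $\sigma$. Hence $I_L^G(\sigma_\nu)$ is a
sum of standard modules with the parameter of $\sigma_\nu$, and (D3) applies.

(2) For bounded $\phi$, multiply the formula in (D2) by $\dim\rho$ and sum over $\rho$, using
$Z(\wh M)^{W_F}=Z(\wh G)^{W_F}\wh A_M$. The general case follows by twisting and induction in
stages.
\end{proof}

Part (1) is the compatibility conjectured by Haines \cite[Conjecture 5.2.2]{Ha}.

\section{ABV-packets}\label{sec:ABV}

\subsection{Vogan varieties}\label{ssec:Vogan}

Let $\lambda$ be an infinitesimal parameter and $H_\lambda=Z_{\wh G}(\lambda)$. Let
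$V_\lambda$ and $V_\lambda^*$ be the subspaces of $\wh{\mf g}$ on which $\lambda(w)$ acts by
$|w|$ and by $|w|^{-1}$. They are dual under an invariant form. The parameters $\phi$ with
$\lambda_\phi=\lambda$ correspond to the finitely many $H_\lambda$-orbits $C_\phi$ in
$V_\lambda$; we write $\phi_x$ for the parameter of $x$. The conormal space to $C_\phi$ at $x$
is $\cY_\phi$. One calls $\phi$ \emph{open} if $C_\phi$ is open. By \cite[\S4]{CDFZ}, this is
equivalent to the regularity of $L(s,\phi,\Ad)$ at $s=1$, and it holds for bounded $\phi$. It
therefore holds for discrete $\phi$, which are bounded up to a central twist.

The centralizer of a maximal torus of $H_\lambda$ is a Levi subgroup of $\LL G$ in which
$\lambda$ is discrete \cite[3.6]{Bo}. After conjugation it is $\LL L$, the torus is
$\wh A_L$, and
\begin{equation}\label{eq:polar}
\lambda=|\cdot|^\nu\lambda_0,\qquad \nu\in\mf a_L^*,\qquad
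\lambda_0\text{ a bounded supercuspidal parameter of }L.
\end{equation}
The group $J=Z_{\wh G}(\lambda_0)^\circ$ is reductive, with maximal torus $\wh A_L$. Let
$\mf j_k$ be the $k$-eigenspace of $\ad\nu$ on its Lie algebra. The eigenvalues of
$\Ad\lambda_0(w)$ have modulus one, so
\[
V_\lambda=\mf j_1,\qquad V_\lambda^*=\mf j_{-1},\qquad H_\lambda^\circ=Z_J(\nu).
\]
For $P=MN$ with $M\supset L$, the group $J_P=J\cap\wh P$ is parabolic in $J$, with Levi factor
$J_M=J\cap\wh M$ and nilradical $\mf j\cap\wh{\mf n}$.

\subsection{ABV-packets and the Kazhdan--Lusztig hypothesis}

To $\pi=\pi(\phi,\rho)$ one attaches the simple perverse sheaf
$\cP(\pi)=\mathcal{IC}(C_\phi,\mathcal L_\rho)$ on $V_\lambda$. The packet $\Pi_\phi^\ABV(G)$
consists of those $\pi$ for which the microlocal vanishing cycles of $\cP(\pi)$ along $C_\phi$
are non-zero \cite{CFMMX}. In terms of the singular support, and with $x\in C_\phi$,
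\begin{equation}\label{eq:ABV}
\pi\in\Pi_\phi^\ABV(G)\iff\{x\}\times\cY_\phi\subset\Ss(\cP(\pi)).
\end{equation}

\begin{hypothesis}[Kazhdan--Lusztig; \cite{Vo,CDFZ}]\label{hyp}
For $G$ and its Levi subgroups, if $\cP(\pi)$ has support of dimension $d$, then
\[
[\Delta(\phi_x,\rho):\pi]=\sum_i(-1)^{i+d}\dim\Hom_{A_{\phi_x}}\big(\rho,\mathcal H^i(\cP(\pi))_x\big).
\]
\end{hypothesis}

If all simple constituents of a perverse sheaf $\cE$ have supports of dimension $d$, put
$e(\cE)(x)=(-1)^d\chi(\cE_x)$. This function determines the characteristic cycle of $\cE$, and
hence $\Ss(\cE)$. We use Hypothesis~\ref{hyp} only through its consequence
\begin{equation}\label{eq:KL}
[S_{\phi_x}:\pi]=e(\cP(\pi))(x).
\end{equation}

\subsection{The singular support of induced complexes}\label{ssec:SS}

In the rest of this section $J$ is any connected complex reductive group, and $\nu\in\mf j$ is
semisimple with real eigenvalues. Put $H=Z_J(\nu)$, $V=\mf j_1$ and $V^*=\mf j_{-1}$. Let $Q$
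be a parabolic subgroup with $\nu\in\mf q$ and nilradical $\mf u_Q$. Put
\[
\mu_Q:H\times_{H\cap Q}(\mf q\cap V)\to V,\qquad K_Q=R\mu_{Q*}\C.
\]
More generally, Lusztig's induction $\Ind_Q\cF$ is obtained by pulling a complex $\cF$ back
from $(\mf q/\mf u_Q)_1$ and pushing forward by $\mu_Q$ \cite{Lu2}. Thus $K_Q=\Ind_Q\one$, where
$\one$ is the constant sheaf. It is a sum of shifted simple perverse sheaves.

We use the Fourier--Sato transform. It preserves singular supports, up to exchanging the factors
of $V\times V^*$ and a sign \cite[Theorem 5.5.5]{KS}. It takes $K_Q$ to a shift of
$R\mu^\vee_{Q*}\C$, where
\[
\mu_Q^\vee:H\times_{H\cap Q}(\mf u_Q\cap V^*)\to V^*.
\]
We also use the following fact \cite{DLP}, \cite[Theorem 4.1]{KL}: for $z\in\mf j_{\pm1}$, the
variety of Borel subalgebras containing $\nu$ and $z$ has no odd cohomology.

\begin{theorem}\label{thm:SS}
Let $\mathcal Q$ be the set of parabolic subgroups $Q$ in a fixed conjugacy class which satisfy
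$\nu\in\mf q$. Then
\[
\bigcup_{Q\in\mathcal Q}\Ss(K_Q)=
\Big\{(x,y)\in V\times V^*:\ [x,y]=0,\ \ y\in\bigcup_{Q\in\mathcal Q}\mf u_Q\Big\}.
\]
\end{theorem}

\begin{proof}
The left side satisfies $[x,y]=0$ by equivariance. Its projection to $V^*$ is the union of the
images of the maps $\mu_Q^\vee$. This gives one inclusion. For the other, take $(x,y)$ in the
right side.

\emph{Step 1: an extremal parabolic.} Put $t(Q)=\tr(\ad\nu\,|\,\mf q)$, which is constant on
$H$-orbits. Among the $Q\in\mathcal Q$ with $y\in\mf u_Q$, choose one with $t(Q)$ maximal. Let
$Z$ be the fibre of $\mu_Q^\vee$ over $y$. It consists of the $H$-conjugates $Q'$ of $Q$ with
$y\in\mf u_{Q'}$.

We claim that $x\in\mf q'$ for all $Q'\in Z$. Let $\omega$ span the top exterior power of
$\mf q'$. If $x\notin\mf q'$, then $x$ does not normalize $\mf q'$, so the largest $m$ with
$x^m\omega\neq0$ is positive. Since $[x,y]=0$, all the parabolics $\exp(sx)Q'\exp(-sx)$ have $y$
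in their nilradicals. So does their limit $Q''$ as $s\to\infty$, which corresponds to the line
$\C x^m\omega$. This is an eigenline of $\nu$ with eigenvalue $t(Q)+m$. Hence
$Q''\in\mathcal Q$ and $t(Q'')>t(Q)$, a contradiction.

\emph{Step 2: $\chi(Z)>0$.} Choose a Borel subgroup $B'\subset Q$ with $\nu\in\mf b'$ such that
$\ad\nu$ has non-negative eigenvalues on $\mf b'/\mf u_Q$. Then
$\mf b'\cap V^*=\mf u_Q\cap V^*$. The preimage of $Z$ under the flag bundle
$H/(H\cap B')\to H/(H\cap Q)$ is therefore open and closed in the variety of Borel subalgebras
containing $\nu$ and $y$. It is non-empty and has no odd cohomology. So its Euler
characteristic is positive, and so is that of $Z$.

\emph{Step 3: monodromy.} Let $\ell=\langle x,\cdot\rangle$ on $V^*$ and
$f=\ell\circ\mu_Q^\vee$. We have $\ell(y)=\langle[\nu,x],y\rangle=\langle\nu,[x,y]\rangle=0$.
At $Q'\in Z$ the image of $d\mu_Q^\vee$ is $[\mf j_0,y]+\mf u_{Q'}\cap V^*$. The form $\ell$
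kills the first summand because $[x,y]=0$, and the second by Step 1. Thus every point of $Z$ is
a critical point of the function $f$, whose domain is smooth.

By A'Campo's theorem \cite{AC}, the Lefschetz number of the local monodromy at a critical point
is zero. (If $f$ vanishes identically, the nearby fibre is empty and the same holds.) By proper
base change, the monodromy on the nearby cycles $\psi_\ell(R\mu^\vee_{Q*}\C)_y$ has as its
Lefschetz number the integral of these local numbers over $Z$ with respect to Euler
characteristic. This is $0$.

Suppose $(x,y)\notin\Ss(K_Q)$. Then the vanishing cycles of $R\mu^\vee_{Q*}\C$ for $\ell$ are
zero at $y$. So the nearby cycles are $H^*(Z)$ with trivial monodromy, and their Lefschetz
number is $\chi(Z)$. This contradicts Step 2.
\end{proof}

\subsection{Distinguished gradings}

Let $C^o$ be the open $H$-orbit in $V$.

\begin{lemma}\label{lem:dist}
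Suppose that $V\ne0$ and that every torus of $H$ fixing a point of $C^o$ is central in $J$. Let
$\cE_i$ be simple equivariant perverse sheaves with support $V$ and non-zero stalk at $0$. If a
linear combination of the functions $e(\cE_i)$ vanishes outside $C^o$, then it is zero.
\end{lemma}

\begin{proof}
Any $z\in\mf j_{\pm1}$ lies in an $\mf{sl}_2$-triple with neutral element $h_z\in\mf j_0$, and
$\nu\mp h_z/2$ commutes with this triple. If no non-central torus of $H$ fixes $z$, then
$\nu\mp h_z/2$ is central, so $[\mf j_0,z]=\mf j_{\pm1}$ and the orbit of $z$ is open. Let $h$
be the projection of $2\nu$ to $[\mf j,\mf j]$. By the hypothesis, every point of $C^o$ is the
raising element of a triple with neutral element $h$. Likewise, every point of the open orbit of
$V^*$ is the lowering element of such a triple. None of these triples lies in a proper parabolic
subalgebra, since it would then lie in a Levi factor and be fixed by a non-central torus of $H$.

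On $\C^\times$-invariant constructible functions the Fourier transform is the bijection
\[
\wh g(y)=\int_{\langle x,y\rangle=0}g\,d\chi-\int_{\langle x,y\rangle=1}g\,d\chi;
\]
see \cite{Br}. Take $g=1_{C^o}$. A point $y$ outside the open orbit of $V^*$ is fixed by a
non-central torus. That torus has no fixed point in $C^o$, so both integrals vanish. As
$\wh g\ne0$, it follows that $\wh g$ is non-zero on the open orbit. It now suffices to show that
the Fourier transform of each $\cE_i$ vanishes on the open orbit of $V^*$.

By Lusztig \cite[\S\S4, 7]{Lu2}, a simple equivariant perverse sheaf on $V$ either vanishes
outside $C^o$ or is a shifted summand of some $\Ind_Q\cF$ with $Q\ne J$. So $\cE_i$ is such a
summand. It is supported in $H\cdot(\mf q\cap V)$, and its Fourier transform is supported in
$H\cdot(\mf q\cap V^*)$. If both had full support, $\mf q$ would contain points $x$ and $y$ of
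the two open orbits. Let $\omega$ span the top exterior power of $\mf u_Q$. It is an eigenvector
of $h$. Its eigenvalue is $\geq0$ because $x\omega=0$, and $\le0$ because $y\omega=0$. Hence
$\omega$ is killed by the whole triple of $x$. That triple then lies in $\mf q$, a contradiction.
\end{proof}

\section{Generic \texorpdfstring{$L$}{L}-packets and open parameters}\label{sec:L}

Let $\tau$ be an irreducible generic representation of $M(F)$, and let $P,P'$ have Levi factor
$M$. The Jacquet integrals trivialize the Whittaker lines of the family $I_P^G(\tau_\nu)$
\cite{CS}. The standard intertwining operator $I_P^G(\tau_\nu)\to I_{P'}^G(\tau_\nu)$ acts on
these lines by a meromorphic function $c_{P'|P}(\tau,\nu)$, well defined up to a unit. It is the
inverse of Shahidi's local coefficient, and it is multiplicative for induction in stages and for
the factorization of intertwining operators \cite[\S3]{Sh1}.

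\subsection{Maximal parabolic subgroups}

Let $L$ be a maximal Levi subgroup, $P=LN$, and $\sigma$ a unitary generic supercuspidal
representation of $L(F)$. Call $\sigma$ \emph{singular} if it is fixed by a non-trivial element
of $N_{G(F)}(L)/L(F)$ and $I_P^G(\sigma)$ is irreducible. Equivalently, Harish-Chandra's
$\mu$-function vanishes at $\sigma$. We recall the following from \cite[\S\S7--8]{Sh2}. Here
$\nu$ runs over the real line $\mf a_L^*/\mf a_G^*$.
\begin{itemize}
\item If $\sigma$ is not singular, $c_{\overline P|P}(\sigma,\nu)$ has no zero or pole, and
$I_P^G(\sigma_\nu)$ is irreducible for $\nu\neq0$.
\item If $\sigma$ is singular, there is exactly one $P$-dominant $\nu_0$ at which
$I_P^G(\sigma_{\nu_0})$ is reducible. That representation has an essentially square-integrable
constituent. The function $c_{\overline P|P}(\sigma,\nu)$ has a simple pole at $0$, a simple zero
at $\nu_0$, and no other zero or pole.
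\end{itemize}

\begin{proposition}\label{prop:rank1}
Suppose the parameter $\lambda_0$ of $\sigma$ is supercuspidal, and put
$J=Z_{\wh G}(\lambda_0)^\circ$. Then $\sigma$ is singular if and only if $J$ is not a torus. In
that case $\alpha(\nu_0)=1$, where $\alpha$ is the unique root of $J$ in $\wh{\mf n}$.
\end{proposition}

\begin{proof}
The maximal torus $\wh A_L$ of $J$ has dimension one modulo $\wh A_G$. So $J$ has at most one
pair of roots $\pm\alpha$.

Let $\sigma$ be singular, and let $\delta$ be an essentially square-integrable constituent of
$I_P^G(\sigma_{\nu_0})$. Its parameter is discrete by (D2). Its infinitesimal parameter is
$\lambda=|\cdot|^{\nu_0}\lambda_0$ by Lemma~\ref{lem:Haines}, and this factors through $\LL L$.
So the parameter of $\delta$ is non-trivial on $\SL_2(\C)$, and $V_\lambda\neq0$. Thus $J$ has a
root $\alpha$ with $\alpha(\nu_0)=1$. It occurs in $\wh{\mf n}$ because $\nu_0$ is dominant.

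Conversely, let $J$ have a root $\alpha$. A representative in $J$ of the reflection in $\alpha$
normalizes $\LL L$ and fixes $\lambda_0$. So the corresponding Weyl conjugate of $\sigma$ is a
generic member of $\Pi_{\lambda_0}(L)$. By (D1) it equals $\sigma=\pi^L(\lambda_0,1)$.

Every component of $Z_{\wh G}(\lambda_0)$ contains an element which normalizes $\wh A_L$ and
fixes $\alpha$. Such an element acts trivially on $\wh A_L$, so it lies in $\wh L$. Hence
$A^L_{\lambda_0}\to A_{\lambda_0}$ is surjective. By (D2),
$I_P^G(\sigma)=\pi(\lambda_0,1)$ is irreducible, and $\sigma$ is singular.
\end{proof}

\subsection{The order of the local coefficient}

Call a cuspidal pair $(L,\sigma)$ \emph{basic} if $\sigma$ is generic and its parameter is
supercuspidal. This property is invariant under conjugation.

\begin{proposition}\label{prop:order}
Let $\pi\in\Pi_\phi(G)$ have basic cuspidal support. Suppose $\pi$ is the Langlands quotient of
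$I_P^G(\tau_\eta)$, with $\tau$ tempered and generic and $\eta$ strictly $P$-dominant. Then
$c_{\overline P|P}(\tau,(1+s)\eta)$ vanishes at $s=0$ to order $\codim C_\phi$. In particular,
$\pi$ is generic if and only if $\phi$ is open.
\end{proposition}

\begin{proof}
Write $P=MN$. Embed $\tau_\eta$ in a representation induced from a basic pair $(L,\sigma_\nu)$,
with $L\subset M$, $\sigma$ unitary and $\nu$ real. Let $\lambda_0$ be the parameter of $\sigma$.
By Lemma~\ref{lem:Haines} we may take $\phi=(\phi_\tau)_\eta$, with
$\lambda_\phi=\lambda=|\cdot|^\nu\lambda_0$.

By multiplicativity our function is, up to a unit, a product of rank one functions evaluated at
$(\sigma,\nu+s\eta)$. There is one factor for each reduced root of the split centre of $L$ in
$N$, and $\eta$ is positive on each of these. By Proposition~\ref{prop:rank1}, a root $\alpha$ of
$J$ in $\wh{\mf n}$ contributes a simple zero if $\alpha(\nu)=1$ and a simple pole if
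$\alpha(\nu)=0$. There is no other contribution. So the order is
\begin{equation}\label{eq:order}
\dim(V_\lambda\cap\wh{\mf n})-\dim(\mf h_\lambda\cap\wh{\mf n}),\qquad
\mf h_\lambda=\mathrm{Lie}\,H_\lambda.
\end{equation}

Let $x$ and $h$ be the raising and neutral elements of $\phi|_{\SL_2}$. In the space of
$\phi_\tau(W_F)$-invariants of $\wh{\mf g}$, let $\mf g(a)$ be the $a$-eigenspace of $\eta$, and
let $\mf g(a)_k$ be its $k$-eigenspace for $h$. Each $\mf g(a)$ is an $\mf{sl}_2$-module. Since
$\phi_\tau$ is bounded,
\[
\mf h_\lambda=\bigoplus_a\mf g(a)_{-2a},\qquad V_\lambda=\bigoplus_a\mf g(a)_{2-2a}.
\]
The terms with $a>0$ are those in $\wh{\mf n}$. The map
$\ad x:\mf g(a)_{-2a}\to\mf g(a)_{2-2a}$ is surjective for $a\le0$. It is injective for $a>0$,
because then $-2a\le-1$ unless both spaces are zero. Hence \eqref{eq:order} equals
$\dim V_\lambda/[\mf h_\lambda,x]=\codim C_\phi$.

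Finally, the intertwining operator is holomorphic at $\eta$ and has image $\pi$. The Whittaker
functor is exact, so $\pi$ is generic if and only if $c_{\overline P|P}(\tau,\eta)\neq0$.
\end{proof}

\begin{theorem}\label{thm:GPR}
Assume \textup{(S)}.
\begin{enumerate}
\item Every generic supercuspidal representation of a Levi subgroup has a supercuspidal parameter.
\item The packet $\Pi_\phi(G)$ has a generic member if and only if $\phi$ is open.
\item Write $\lambda$ as in \eqref{eq:polar}, and let $\sigma$ be the generic member of
$\Pi_{\lambda_0}(L)$. Up to conjugacy, $(L,\sigma_\nu)$ is the only generic cuspidal pair with
infinitesimal parameter $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\lambda$ and $\sigma$ as in (3). By Lemma~\ref{lem:Haines}, $\sigma$ is supercuspidal, so
$(L,\sigma_\nu)$ is basic. Let $\pi$ be the generic constituent of $I_L^G(\sigma_\nu)$. Its
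tempered Langlands datum is generic, so its parameter is open by Proposition~\ref{prop:order}.
Thus every open parameter has a generic member with basic cuspidal support. The same holds for
each Levi subgroup.

Let $\sigma'$ be a generic supercuspidal representation of a Levi subgroup. Its parameter is
discrete, hence open. By (D1), $\sigma'$ is the generic member just constructed. So it has basic
cuspidal support, which is (1).

A generic representation has generic cuspidal support, which is basic by (1). So its parameter is
open by Proposition~\ref{prop:order}. This completes (2). Two generic cuspidal pairs with
infinitesimal parameter $\lambda$ give generic members of the same open packet. These coincide by
(D1), and (3) follows.
\end{proof}

\section{Generic ABV-packets}\label{sec:gen}

\subsection{The equivalence}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:A}]
Theorem~\ref{thm:GPR} gives (3)$\Rightarrow$(2). For (2)$\Rightarrow$(1) we argue as in
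\cite{CDFZ}. A generic representation is $\pi(\phi^o,1)$ with $\phi^o$ open. Its perverse sheaf
is the shifted constant sheaf on $V_\lambda$, whose singular support is the zero section. By
\eqref{eq:ABV} it lies in $\Pi^\ABV_{\phi^o}(G)$ and in no other ABV-packet. For
(1)$\Rightarrow$(3), a supercuspidal parameter has $V_\lambda=0$. So it is open, and its
ABV-packet is its $L$-packet.
\end{proof}

\begin{remark}\label{rem:sharp}
Condition (D3) cannot be omitted. On $\GL_2$, exchange the parameters of the Steinberg
representation $\mathrm{St}$ and of a supercuspidal representation which has trivial central
character and no non-trivial unramified self-twist. Do the same for their unramified twists.
Extend to $\GL_3$ by (D2), keeping the usual parameters for the discrete series of $\GL_3$. Then
(D1), (D2) and (S) hold. The Langlands quotient of $|\cdot|^{3/2}\times\mathrm{St}$ is not
generic, but its new parameter has $V_\lambda=0$. So Conjecture~\ref{conj} fails for this
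correspondence.
\end{remark}

\subsection{Base change}

The following is the stable case of the twisted endoscopic character identities for
$\mathrm{Res}_{E/F'}M$. We write $\phi_E$ for the restriction of $\phi$ to $W_E$.

\begin{desiderata}\label{des:BC}
Desiderata~\ref{des} hold over every finite extension $F'$ of $F$, for every Whittaker datum. Let
$M$ be a Levi subgroup, and let $\phi$ be a bounded parameter of $M$ over $F'$, trivial on
$\SL_2(\C)$. Then the character $\Theta_\phi$ of $S_\phi$ is stable. If $E/F'$ is cyclic with
generator $\gamma$, then $\Pi_{\phi_E}(M)$ is $\gamma$-stable. Its $\gamma$-stable members $\pi$
carry intertwining maps $T_\pi:\pi\to\pi\circ\gamma$, non-zero whenever $\pi=\pi(\phi_E,1)$ for
some Whittaker datum, whose twisted characters satisfy
\[
\sum_\pi\Theta_{\pi,T_\pi}(g)=\Theta_\phi(\mathcal Ng).
\]
Here $\mathcal N$ is the norm map, and $g\in M(E)$ has strongly regular norm.
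\end{desiderata}

We need two results on local character expansions. First, an irreducible representation is
generic for some Whittaker datum if and only if a regular nilpotent orbit occurs in its expansion
at $1$. This is due to Rodier and M\oe glin--Waldspurger \cite{MW}, and to Varma \cite{Va1} for
$p=2$.

Second, by Clozel \cite{Cl}, for small regular $X\in\mf m(F')$ we have
\[
\Theta_{\pi,T_\pi}(\exp X)=\sum_{\mathcal O}c_{\mathcal O}(\pi,T_\pi)\,\wh\mu_{\mathcal O}(X),
\]
where $\mathcal O$ runs over the nilpotent $M(F')$-orbits. Let $\theta_E$ be a $\gamma$-invariant
generic character over $E$. By the twisted form of Rodier's theorem, due to Konno \cite{Ko} and,
in all residual characteristics, to Varma \cite{Va2}, there is a regular orbit $\mathcal O$ such
that $c_{\mathcal O}(\pi,T_\pi)$ is the trace of $T_\pi$ on the $\theta_E$-Whittaker space of
$\pi$, up to a non-zero constant independent of $\pi$.

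\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $\phi$ be a supercuspidal parameter of $M$. After a twist it is bounded. By stability and the
linear independence of characters, the packet of each restriction of $\phi$ is preserved by the
rational points of the adjoint group. These permute the Whittaker data transitively. So such a
packet has a generic member for one datum if and only if it has one for every datum.

The image of inertia under $\phi$ in $\wh M\rtimes\mathrm{Gal}(F_1/F)$ is finite, where $F_1$ is
a splitting field. So there is a finite Galois extension $F_2/F$, containing $F_1$, such that the
image of $W_{F_2}$ in $\wh M$ is generated by one semisimple element. Then $\phi_{F_2}$ factors
through a maximal torus. By (D2), its packet contains the constituents of a unitary principal
series, one of which is generic.

The group $\mathrm{Gal}(F_2/F)$ is solvable. It therefore suffices to descend genericity through
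a cyclic extension $E/F'$, say of degree $d$. Choose a $\gamma$-invariant generic character
$\theta_E$ by means of an $F'$-pinning. The packet $\Pi_{\phi_E}(M)$ has exactly one
$\theta_E$-generic member $\pi_1$. It is $\gamma$-stable by uniqueness, and $T_{\pi_1}$ acts on its
Whittaker line by a non-zero scalar. The other members have zero $\theta_E$-Whittaker space.

Hence a regular orbit occurs in the expansion of $\sum_\pi\Theta_{\pi,T_\pi}(\exp X)$, which is
$\Theta_{\phi_{F'}}(\exp dX)$. The functions $\wh\mu_{\mathcal O}$ are linearly independent near
$0$, and scaling by $d$ permutes them up to constants, preserving regularity. So a regular orbit
occurs in the expansion of some member of $\Pi_{\phi_{F'}}(M)$. That member is generic for some
datum. This proves (S).
\end{proof}

\section{Degenerate Whittaker models of ABV-packets}\label{sec:deg}

Assume (S). Fix $\lambda$, with $L,\lambda_0,\nu,J$ as in Section~\ref{ssec:Vogan} and $\sigma$ as
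in Theorem~\ref{thm:GPR}. We use the notation $H$, $V$ of Section~\ref{ssec:SS}, with a
superscript $M$ for the analogous objects attached to a Levi subgroup $M\supset L$. We abbreviate
$K_{J_P}$ and $\Ind_{J_P}$ to $K_P$ and $\Ind_P$. Multiplicities of a simple perverse sheaf in a
complex are summed over all shifts.

\subsection{Graded Hecke algebras}

Let $W$ be the Weyl group of $J$, and let $W_\sigma$ be the stabilizer of $\sigma$ in
$N_{G(F)}(L)/L(F)$. By (D1), $W_\sigma$ is also the stabilizer of the class of $\lambda_0$, so its
elements have representatives in $Z_{\wh G}(\lambda_0)$. Choose a parabolic subgroup $P_0$ with
Levi factor $L$. Then $W_\sigma=W\rtimes R$, where $R$ is the stabilizer of the Borel subgroup
$J_{P_0}$. Let $\HH$ be the equal parameter graded Hecke algebra of $(J,J_{P_0})$. It is generated
by $W$ and the polynomial functions $f$ on $\mf a_L^*\otimes\C$, with
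$fs_\alpha-s_\alpha s_\alpha(f)=(f-s_\alpha(f))/\alpha$ for simple $\alpha$. We use three known
results.

\medskip\noindent(H1) \cite[Theorems B and C]{So1}. The finite length representations of $G(F)$
whose constituents have cuspidal supports $(L,\sigma_\eta)$, $\eta\in\mf a_L^*$, form a category
equivalent to that of the finite-dimensional modules with real weights over a twisted crossed
product $\wt\HH=\HH\rtimes\C[R,\natural]$. Write $E(\pi)$ for the module of $\pi$.

Let $P=MN$ contain $P_0$. Restriction to $\wt\HH_M=\HH_M\rtimes\C[R_M,\natural]$ corresponds to
$r_P$, followed by the projection to the analogous category for $M$. Induction from $\wt\HH_M$
corresponds to $I_M^G$ on Grothendieck groups. In particular, the weight $\eta$ has multiplicity
$[r_{P_0}\pi:\sigma_\eta]$ in $E(\pi)$. For a suitable $P_0$ the equivalence preserves temperedness.

In \cite{So1} the roots of $\HH$ are given by the zeros of the rank one $\mu$-functions at
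$\sigma$, and its parameters by their poles, that is, by the rank one reducibility points.
Proposition~\ref{prop:rank1} is what identifies that algebra with the algebra of $J$.

\medskip\noindent(H2) \cite{Lu1,Lu3}; see also \cite[Chapter 8]{CG}. A simple perverse sheaf $\cE$
on $V$ is \emph{of Springer type} if it occurs in $K_{B'}$ for some Borel subgroup $B'$ of $J$.
These sheaves parametrize the simple $\HH$-modules $E_\cE$ with central character $W\nu$. We
normalize the parametrization so that the generalized weight spaces satisfy
\begin{equation}\label{eq:weights}
\dim(E_\cE)_{w\nu}=[K_{w^{-1}P_0}:\cE],\qquad w\in W.
\end{equation}
If $2\nu$ is the neutral element of an $\mf{sl}_2$-triple, then $E_\cE$ is tempered if and only if
$\cE$ has support $V$.

\medskip\noindent(H3) \cite[Theorem 5.5]{EM}; see also \cite[Theorem 4.4.2]{BC}. A class in the
Grothendieck group of $\HH$-modules is determined by its weight multiplicities.

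\medskip
The stalks of $K_{B'}$ have no odd cohomology. So for $\cE$ of Springer type, $e(\cE)(x)$ is the
total dimension of the stalk at $x$. Put $E_x=\sum_\cE e(\cE)(x)\,E_\cE$. The constant sheaf is of
Springer type, as one sees by taking $\mf b'\supset V$.

\begin{lemma}\label{lem:Hecke}
Let $P=MN$ contain $P_0$.
\begin{enumerate}
\item For $\cE$ and $\cF$ of Springer type on $V$ and $V^M$, we have
$[E_\cE|_{\HH_M}:E_\cF]=[\Ind_P\cF:\cE]$.
\item For $x\in V^M$, we have $E_x=\Ind_{\HH_M}^{\HH}E^M_x$ in the Grothendieck group.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H3) it suffices to compare weights. For (1), use \eqref{eq:weights} and the identity
$K_{w^{-1}P_0}=\Ind_PK^M_{w^{-1}P_0\cap M}$ for $w$ in the Weyl group $W_M$ of $J_M$.

For (2), the weight $w\nu$ has multiplicity $\chi(\mu_{B'}^{-1}(x))$ in $E_x$, where
$B'=J_{w^{-1}P_0}$. The torus $\wh A_M$ acts on these fibres, and we may pass to its fixed points.
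Its fixed locus in the flag variety of $J$ is a union of copies of the flag variety of $J_M$,
indexed by the minimal representatives $u$ of $W/W_M$. The copy indexed by $u$ contributes the
weights of $E_x^M$ translated by $u$. These are the weights of the induced module.
\end{proof}

Let $\pi$ be irreducible with cuspidal support $(L,\sigma_\nu)$. Define
\[
\cP^0(\pi)=\bigoplus_\cE[E(\pi)|_\HH:E_\cE]\cdot\cE.
\]
By Clifford theory, $E(\pi)|_\HH$ is a sum of the $R$-conjugates of one simple module, all of which
occur. Hence $\cP^0(\pi)\neq0$. By \eqref{eq:weights} and (H3), its simple summands are conjugate
under the stabilizer of $\nu$ in $W_\sigma$, and therefore under $H_\lambda$.

\begin{lemma}\label{lem:indep}
The sheaf $\cP^0(\pi)$ does not depend on $P_0$.
\end{lemma}

\begin{proof}
By (H3) it suffices to show that, for every parabolic subgroup $P_1$ with Levi factor $L$,
\[
[r_{P_1}\pi:\sigma_\nu]=\sum_\cE[\cP^0(\pi):\cE]\,[K_{P_1}:\cE].
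\]
For $P_1=w^{-1}P_0$ with $w\in W$ this follows from (H1) and \eqref{eq:weights}, because $w$ fixes
$\sigma$. So it is enough to see that the left side depends only on $J_{P_1}$.

Two parabolic subgroups with the same $J_{P_1}$ are joined by a chain of adjacent ones which crosses
no wall of $J$. By transitivity of Jacquet functors and Proposition~\ref{prop:rank1}, we may assume
that $L$ is maximal and $\sigma$ is not singular. If $I_L^G(\sigma_\nu)$ is irreducible, its two
Jacquet modules have the same constituents, by the geometric lemma. Otherwise $\nu$ is central and
$I_L^G(\sigma_\nu)$ has two summands. Each has Jacquet module $\sigma_\nu$ for both parabolic
subgroups.
\end{proof}

\subsection{Comparison of singular supports}

Hypothesis~\ref{hyp} does not say that $\cP(\pi)$ comes from a Hecke algebra. The next result is a
sufficient substitute.

\begin{proposition}\label{prop:compare}
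Assume Hypothesis~\ref{hyp}. If $\pi$ has cuspidal support $(L,\sigma_\nu)$, then
$e(\cP(\pi))=e(\cP^0(\pi))$. Hence the two sheaves have the same characteristic cycle.
\end{proposition}

\begin{proof}
Put $S^0_x=\sum_\pi e(\cP^0(\pi))(x)\,\pi$, the sum being over the $\pi$ with cuspidal support
$(L,\sigma_\nu)$. By \eqref{eq:KL} we must show that $S_x^0$ is the part of $S_{\phi_x}$ with this
cuspidal support. We use induction on the semisimple rank of $G$. If $L=G$, then $V=0$ and both are
$\sigma_\nu$. So let $L\ne G$.

Suppose first that $\phi_x$ is not discrete. Then $x$ is fixed by a torus of $H$ strictly containing
$\wh A_G$. After conjugation by $H$ this torus lies in $\wh A_L$, so $x\in V^M$ for a proper Levi
subgroup $M\supset L$. By Lemma~\ref{lem:indep} we may take $P_0$ inside a parabolic subgroup with
Levi factor $M$.

By Clifford theory and Frobenius reciprocity, $S_x^0$ corresponds under (H1) to
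$\Ind_\HH^{\wt\HH}E_x$. So Lemma~\ref{lem:Hecke}(2) gives $S_x^0=I_M^G(S_x^{0,M})$. Also
$S_{\phi_x}=I_M^G(S^M_{\phi_x})$, by Lemma~\ref{lem:Haines}. By Theorem~\ref{thm:GPR}(3) for $M$, a
constituent of $S^M_{\phi_x}$ has either cuspidal support $(L,\sigma_\nu)$ or a non-generic cuspidal
support. Those of the second kind do not contribute. The claim at $x$ now follows from the induction
hypothesis.

Discrete parameters are open. So it remains to treat $x\in C^o$ when $\phi_x$ is discrete, knowing
that $e(\cP(\pi))-e(\cP^0(\pi))$ vanishes outside $C^o$. Here $V\neq0$ because $L\neq G$, and the
hypothesis of Lemma~\ref{lem:dist} holds. After a central twist, $2\nu$ is the neutral element of an
$\mf{sl}_2$-triple through $x$.

If $\pi$ is not tempered, then neither $\cP(\pi)$ nor $\cP^0(\pi)$ has full support, by (D2), (H1)
and (H2). Both functions then vanish at $x$.

If $\pi$ is tempered, all simple summands of both sheaves have full support. By
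Lemma~\ref{lem:Hecke}(2) with $M=L$, the class $E_0$ is that of a principal series module. It contains
every simple module with central character $W\nu$. So each summand of $\cP^0(\pi)$ has non-zero stalk
at $0$. Since $0\notin C^o$, we get $e(\cP(\pi))(0)\ne0$. As an $H$-equivariant sheaf, $\cP(\pi)$ is a
sum of $H_\lambda$-conjugate simple sheaves, so each of these has non-zero stalk at $0$.
Lemma~\ref{lem:dist} now shows that the difference of the two functions is zero.
\end{proof}

For $M\supset L$, let $\pi_M$ be the generic constituent of $I_L^M(\sigma_\nu)$. By
Theorem~\ref{thm:GPR} and (D1), $\cP(\pi_M)$ is the shifted constant sheaf on $V^M$. By
Proposition~\ref{prop:compare}, so is $\cP^0(\pi_M)$. Let $E_\one$ be the simple $\HH_M$-module of
this sheaf. It is thus a summand of $E(\pi_M)|_{\HH_M}$.

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\mathcal C$ be the finite set of parabolic subgroups $P=MN$ with $M\supset L$ which are conjugate
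to $P_\theta$. It is stable under $W$. We first restate both conditions in terms of $\mathcal C$.

The character $\theta$ is trivial on $N_\theta(F)$. So $\Hom_{U(F)}(\pi,\theta)\neq0$ if and only if
$r_{P_\theta}\pi$ has a generic constituent. Such a constituent has generic cuspidal support. Using
Theorem~\ref{thm:GPR}(3) and conjugating, we find that for $\pi$ with infinitesimal parameter
$\lambda$,
\begin{equation}\label{eq:model}
\Hom_{U(F)}(\pi,\theta)\neq0\iff[r_P\pi:\pi_M]\neq0\ \text{ for some }P=MN\in\mathcal C.
\end{equation}
In that case $\pi$ has cuspidal support $(L,\sigma_\nu)$.

Since $\lambda$ is semisimple, a parabolic subgroup of $\LL G$ containing $\lambda(W_F)$ has a Levi
factor containing $\lambda(W_F)$. It is therefore defined by a cocharacter of $H$, which we can
conjugate into $\wh A_L$. So the parabolic subgroups in condition (2) are the $H$-conjugates of the
$\LL P$ with $P\in\mathcal C$. This set is stable under $H_\lambda$.

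\medskip
(1)$\Rightarrow$(2). Let $\pi\in\Pi^\ABV_\phi(G)$ and $P\in\mathcal C$ satisfy
$[r_P\pi:\pi_M]\ne0$, and take $P_0\subset P$. By (H1), $E_\one$ is a constituent of
$E(\pi)|_{\HH_M}$. By Lemma~\ref{lem:Hecke}(1), some summand $\cE$ of $\cP^0(\pi)$ occurs in $K_P$.
The other summands are $H_\lambda$-conjugates of $\cE$. So \eqref{eq:ABV} and
Proposition~\ref{prop:compare} give
\[
\{x\}\times\cY_\phi\subset\Ss(\cP^0(\pi))\subset H_\lambda\cdot\Ss(K_P).
\]
The projection of the last set to $V^*$ is $H_\lambda\cdot(\wh{\mf n}\cap V^*)$. This is (2).

\medskip
(2)$\Rightarrow$(1). Let $P\in\mathcal C$. The $J$-conjugates of $J_P$ whose Lie algebras contain $\nu$
are the $H$-conjugates of the groups $J_{wP}$, $w\in W$. So (2) and Theorem~\ref{thm:SS} give
\[
\{x\}\times\cY_\phi\subset\bigcup_{P\in\mathcal C}\Ss(K_P).
\]
As $\cY_\phi$ is irreducible, there are $P=MN\in\mathcal C$ and a simple summand $\cE$ of $K_P$ with
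$\{x\}\times\cY_\phi\subset\Ss(\cE)$. By transitivity of induction, $\cE$ is of Springer type. Take
$P_0\subset P$. By Lemma~\ref{lem:Hecke}(1), $E_\one$ is a constituent of $E_\cE|_{\HH_M}$.

Since $R_M\subset R$, the restriction of $\Ind_\HH^{\wt\HH}E_\cE$ to $\wt\HH_M$ contains
$\Ind_{\HH_M}^{\wt\HH_M}(E_\cE|_{\HH_M})$. The latter has $\Ind_{\HH_M}^{\wt\HH_M}E_\one$ as a
subquotient, and this maps onto $E(\pi_M)$. Hence some simple constituent $E(\pi)$ of
$\Ind_\HH^{\wt\HH}E_\cE$ has $E(\pi_M)$ as a constituent of its restriction to $\wt\HH_M$. By (H1) and
\eqref{eq:model}, $\Hom_{U(F)}(\pi,\theta)\neq0$.

By Clifford theory $\cE$ is a summand of $\cP^0(\pi)$. So Proposition~\ref{prop:compare} gives
$\{x\}\times\cY_\phi\subset\Ss(\cP(\pi))$, that is, $\pi\in\Pi^\ABV_\phi(G)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:split}]
Here $L=T$, $J=\wh G$ and $\lambda=|\cdot|^\nu$. Let $y_\psi$ be the lowering element of the Arthur
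$\SL_2$. The orbit of $(x,y_\psi)$ is dense in the conormal bundle of $C_{\phi_\psi}$
\cite[\S6.6]{CFMMX}. Condition (2) of Theorem~\ref{thm:B} is a closed, $H$-invariant condition on $y$,
so it suffices to test it on $y_\psi$. The conjugates of $\wh P_\theta$ whose nilradical contains
$y_\psi$ form a projective variety. It is non-empty exactly when $y_\psi$ lies in the closure of the
Richardson orbit. It is stable under the torus $\exp(\C\nu)$, so it has a fixed point if it is
non-empty. A fixed point is a parabolic subgroup containing $\lambda(W_F)$.
\end{proof}

\end{document}
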